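\documentclass[10pt]{amsart}
\usepackage{palatino}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{A short proof that the tautological ring of $M_{1,n}^{ct}$ is Gorenstein}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Introduction.}
Let $M_{1,n}^{ct}$ be the moduli space of $n$-pointed genus one curves of compact type, and let $F:\overline{U}_{n-1}\to M_{1,n}^{ct}$ be a fiber of its projection to $M_{1,1}$. Tavakol [T] proved that the tautological ring $R^*(M_{1,n}^{ct})$ is Gorenstein with socle in degree $n-1$, and that $F^*$ identifies it with $R^*(\overline{U}_{n-1})$. This note gives a short proof of both statements, in the Chow ring.

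The proof in [T] has three stages. Duality for the powers of an elliptic curve is deduced from Getzler's relation [G] and an eigenvalue computation of Hanlon and Wales [HW]. It is carried through a sequence of blow-ups to $\overline{U}_{n-1}$ by means of standard monomials. Finally, every relation on $\overline{U}_{n-1}$ is lifted to $M_{1,n}^{ct}$. Petersen [P2] replaced the second stage by a general induction over the blow-ups. He also proved that $R^*(\overline{M}_{1,n})$ is Gorenstein, using mixed Hodge theory and the Eichler--Shimura isomorphism [P1]. For higher genus, where the Gorenstein property usually fails, see [CLS].

None of the three stages is needed here. Suppose that a tautological class pairs to zero with all tautological classes. By induction on $n$, its restrictions to the boundary divisors and its push-forwards under the forgetful maps vanish. We show that \emph{any} Chow class with these two properties changes sign under every transposition of the markings. The reason is that a transposition is a product of five involutions, each of which has a $\mathbb{P}^1$-bundle as its quotient. But the tautological ring is spanned by strata, and each stratum is fixed by some transposition. So the class is zero. The argument neither uses nor produces an explicit list of relations.

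The first section collects the standard facts that we use, and the second recalls the definition of $R^*(\overline{U}_{n-1})$. The statement about transpositions is proved in the third section, and the induction is carried out in the fourth, which ends with the main result, Theorem \ref{main}. An appendix shows that the same proof gives Petersen's Gorenstein theorem for $\overline{M}_{1,n}$.

Several of the ideas come from earlier work. The role of the sign representation in genus one is the subject of Consani and Faber [CF], and Lemma \ref{noalt} is an elementary form of their observation that strata with a rational tail do not contribute to it. Lemma \ref{transposition} has a cohomological precursor in [P1, Section 3], where classes fixed by a transposition are shown to be supported on a diagonal. Decomposing the diagonal by excision is the method of Bloch and Srinivas [BS]. Moving the kernel of the pairing along forgetful and gluing maps is a standard device; see for instance [C].

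\section{\bf Review of known facts about the tautological ring $R^*(M_{1,n}^{ct})$}

We work over an algebraically closed field. Moduli spaces and their fiber products are taken as stacks, and Chow groups have $\Q$-coefficients. From intersection theory ([V], [EG]) we use excision, flat base change, the projection formula and the projective bundle formula.

The symmetric group $\Sigma_n$ acts on $M_{1,n}^{ct}$ by permuting the markings. Let
$$\pi_i:M_{1,n}^{ct}\to M_{1,n-1}^{ct}$$
be the proper map that forgets the $i$th marking. For $I\subseteq\{1,\dots,n\}$ with $|I|\geq 2$, attaching a rational tail marked by $I$ gives a closed embedding
$$j_I:M_{1,n-|I|+1}^{ct}\times\overline{M}_{0,|I|+1}\to M_{1,n}^{ct}.$$
Its image is a divisor $D_I$, and the complement of the union of the $D_I$ is $M_{1,n}$.

The rings $R^*(\overline{M}_{g,n})$ form the smallest system of $\Q$-subalgebras of the Chow rings that is stable under forgetful and gluing push-forwards. Restricting to the open subset $M_{1,n}^{ct}$ gives $R^*(M_{1,n}^{ct})$. We need three facts.

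\begin{itemize}
\item[(A)] As a vector space, $R^*(M_{1,n}^{ct})$ is spanned by the classes $[\Gamma]$ of the closed strata, where $\Gamma$ runs over the stable $n$-marked trees of genus one. As an algebra, it is generated by the $D_I$.

\item[(B)] The maps $\pi_i^*$ and $\pi_{i*}$ preserve tautological classes. The map $j_I^*$ sends a tautological class to a sum of exterior products of tautological classes, and $j_{I*}$ sends such a product to a tautological class.

\item[(C)] Every class in $A^*(\overline{M}_{0,m})$ is tautological, and the intersection pairing on this ring is perfect.
\end{itemize}

Fact (C) is Keel's theorem [K]. Facts (A) and (B) come from the calculus of decorated strata [GP, Appendix A]. In genus zero and one the decorations can be removed, because the $\psi$ classes are combinations of boundary divisors [AC]. Fact (A) is also the starting point of [T].

The pairing on $R^*(M_{1,n}^{ct})$ is $(\alpha,\xi)\mapsto\epsilon(\alpha\xi)$, where
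$$\epsilon(\xi)=\int_{\overline{M}_{1,n}}\overline{\xi}\cdot\lambda_1$$
and $\overline{\xi}$ is any extension of $\xi$. The evaluation $\epsilon$ vanishes outside degree $n-1$. The class $\lambda_1$ is pulled back from $\overline{M}_{1,1}$, where it has degree $1/24$. It is unchanged by forgetting a marking or attaching a rational tail, so
\begin{equation}\label{eps}
\epsilon(\pi_{i*}\xi)=\epsilon(\xi),\qquad
\epsilon\big(j_{I*}(\xi\times\eta)\big)=\epsilon(\xi)\int_{\overline{M}_{0,|I|+1}}\eta.
\end{equation}

\section{\bf The space $\overline{U}_{n-1}$}

Put $S=M_{1,1}$. Forgetting all markings except the last gives a smooth, proper and representable morphism $M_{1,n}^{ct}\to S$. Fix an elliptic curve $(C;O)$, and let
$$F:\overline{U}_{n-1}\to M_{1,n}^{ct}$$
be the fiber over it. Contracting the rational tails gives a birational morphism $c:\overline{U}_{n-1}\to C^{n-1}$. We write $x_1,\dots,x_{n-1}$ for the coordinates on $C^{n-1}$ and set $x_n=O$. In [T] the map $c$ is presented as a sequence of blow-ups, but this factorization plays no role here.

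\begin{defn}[{[T]}]
The ring $R^*(\overline{U}_{n-1})$ is the subalgebra of $A^*(\overline{U}_{n-1})$ generated by the exceptional divisors of $c$ and the pull-backs of the divisors $\{x_i=x_k\}$, for $1\leq i<k\leq n$.
\end{defn}

\begin{lemma}\label{fiber}
The map $F^*$ sends $R^*(M_{1,n}^{ct})$ onto $R^*(\overline{U}_{n-1})$, and $\int_{\overline{U}_{n-1}}F^*\xi=24\,\epsilon(\xi)$.
\end{lemma}
\begin{proof}
Each $D_I$ is smooth over $S$ with connected fibers, so $F^*D_I$ is a prime divisor. The map $c$ is an open embedding away from these divisors. It sends $F^*D_I$ onto the locus where the $x_i$ with $i\in I$ coincide, which has codimension $|I|-1$. Hence the exceptional divisors are the $F^*D_I$ with $|I|\geq3$, and modulo these $c^*\{x_i=x_k\}$ is a positive multiple of $F^*D_{\{i,k\}}$. The first claim now follows from (A). For the second, let $\xi$ have degree $n-1$. The push-forward of $\overline{\xi}$ to $\overline{M}_{1,1}$ is $\int F^*\xi$ times the fundamental class, and we multiply by $\lambda_1$.
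\end{proof}

\section{\bf Alternating classes in the Chow ring $A^*(M_{1,n}^{ct})$}

A class $\alpha$ is called \emph{alternating} if $\sigma^*\alpha=\sgn(\sigma)\alpha$ for all $\sigma\in\Sigma_n$. In this section we prove a criterion for a class to be alternating. Its geometric source is that an elliptic curve is a double cover of $\mathbb{P}^1$.

\begin{lemma}\label{involution}
Let $p:Y\to B$ be a family of elliptic curves over a smooth base, with zero section $O$. Let $t$ be a section, and let $\iota$ be the involution $x\mapsto t-x$. For every $\beta\in A^*(Y)$ there are $w,w'\in A^*(B)$ such that
$$\beta+\iota^*\beta=p^*w+([O]+[t])\cdot p^*w'.$$
\end{lemma}
\begin{proof}
The line bundle $L=\mathcal{O}_Y([O]+[t])$ has degree two on the fibers. It defines a flat double cover $q:Y\to P$ of a $\mathbb{P}^1$-bundle over $B$, with $q^*\mathcal{O}(1)=L$. By Abel's theorem the fibers of $q$ are the orbits of $\iota$. It follows that $\beta+\iota^*\beta=q^*q_*\beta$: for an integral cycle $\beta=[V]$, both sides are $\iota$-invariant cycles supported on $V\cup\iota V$, and both push forward to $2q_*[V]$. Now expand $q_*\beta$ by the projective bundle formula.
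\end{proof}

For the rest of this section $n\geq3$, and $\tau$ is the transposition of the markings $1$ and $2$. Then $\tau$, $\pi_1$ and $\pi_2$ are morphisms over $S$.

\begin{lemma}\label{transposition}
Let $T$ be a smooth stack with a morphism to $S$. For every $\beta\in A^*(M_{1,n}\times_ST)$ there are $w_1,w_2\in A^*(M_{1,n-1}\times_ST)$ such that
$$\beta+(\tau\times1)^*\beta=(\pi_1\times1)^*w_1+(\pi_2\times1)^*w_2.$$
\end{lemma}
\begin{proof}
Let $\mathcal{E}^{n-1}$ be the fiber power over $S$ of the universal elliptic curve, and put $Y=\mathcal{E}^{n-1}\times_ST$. Taking the last marking as the origin identifies $M_{1,n}\times_ST$ with the open subset $Y^\circ\subset Y$ where $x_1,\dots,x_{n-1},O$ are distinct. Extend $\beta$ to $Y$. Let $K\subseteq A^*(Y)$ be the subspace of classes whose restriction to $Y^\circ$ has the form $(\pi_1\times1)^*w_1+(\pi_2\times1)^*w_2$.

Consider the four involutions of $Y$ that replace $(x_1,x_2)$ by
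$$(-x_1,x_2),\qquad(x_2-x_1,x_2),\qquad(x_1,-x_2),\qquad(x_1,x_1-x_2)$$
and leave the other coordinates alone. Lemma \ref{involution} applies to each of them, with $p$ the projection that omits $x_1$ or $x_2$. On $Y^\circ$ this projection is $\pi_1\times1$ or $\pi_2\times1$. The sections $O$ and $t$ are among the divisors $\{x_1=O\}$, $\{x_2=O\}$ and $\{x_1=x_2\}$, which do not meet $Y^\circ$. So each of the four involutions $\iota$ satisfies
\begin{equation}\label{sign}
\iota^*\gamma\equiv-\gamma\pmod K\qquad\text{for all }\gamma\in A^*(Y).
\end{equation}
The exchange of $x_1$ and $x_2$ is a composite of five of these involutions:
$$(x_1,x_2)\mapsto(x_2-x_1,x_2)\mapsto(x_2-x_1,-x_1)\mapsto(-x_2,-x_1)\mapsto(x_2,-x_1)\mapsto(x_2,x_1).$$
Applying \eqref{sign} five times gives $(\tau\times1)^*\beta\equiv-\beta\pmod K$.
\end{proof}

\begin{prop}\label{alt}
Let $n\geq3$ and $\alpha\in A^*(M_{1,n}^{ct})$. If $\pi_{i*}\alpha=0$ for all $i$ and $j_I^*\alpha=0$ for all $I$, then $\alpha$ is alternating.
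\end{prop}
\begin{proof}
The hypotheses are symmetric in the markings, so it is enough to show that $\alpha+\tau^*\alpha=0$. Put $X=M_{1,n}^{ct}$ and $X'=M_{1,n-1}^{ct}$. For $Z=X$, $X'$ or $D_I$, write $u:Z\times_SX\to Z$ and $v:Z\times_SX\to X$ for the projections. These fiber products are smooth, $u$ is flat, and $v$ is proper.

Let $\Delta\in A^*(X\times_SX)$ be the class of the diagonal. Apply Lemma \ref{transposition}, with $T=X$, to the restriction of $\Delta$ to $M_{1,n}\times_SX$, and extend the resulting classes $w_1,w_2$ to $X'\times_SX$. By excision there are classes $z_I\in A^*(D_I\times_SX)$ such that
\begin{equation}\label{diagonal}
\Delta+(\tau\times1)^*\Delta=(\pi_1\times1)^*w_1+(\pi_2\times1)^*w_2+\sum_I(j_I\times1)_*z_I.
\end{equation}
Multiply by $u^*\alpha$ and push forward along $v$. The left side gives $\alpha+\tau^*\alpha$. Every term on the right gives zero, since by the projection formula and flat base change
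\begin{align*}
v_*\big(u^*\alpha\cdot(\pi_i\times1)^*w_i\big)&=v_*\big(u^*(\pi_{i*}\alpha)\cdot w_i\big)=0,\\
v_*\big(u^*\alpha\cdot(j_I\times1)_*z_I\big)&=v_*\big(u^*(j_I^*\alpha)\cdot z_I\big)=0.\qedhere
\end{align*}
\end{proof}

\section{\bf The tautological ring $R^*(M_{1,n}^{ct})$}

\begin{lemma}\label{noalt}
For $n\geq2$, an alternating class in $R^*(M_{1,n}^{ct})$ is zero.
\end{lemma}
\begin{proof}
Every stable $n$-marked tree $\Gamma$ of genus one has two markings on a common vertex. This is clear if there is only one vertex. Otherwise $\Gamma$ has a leaf of genus zero, which carries at least two markings by stability. The transposition of these two markings fixes $[\Gamma]$. Hence the operator $\sum_{\sigma\in\Sigma_n}\sgn(\sigma)\sigma^*$ kills $[\Gamma]$, and by (A) it kills every tautological class. On an alternating class it is multiplication by $n!$.
\end{proof}

Denote the kernel of the pairing by
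$$N_n=\{\alpha\in R^*(M_{1,n}^{ct}):\epsilon(\alpha\xi)=0\text{ for all }\xi\in R^*(M_{1,n}^{ct})\}.$$

\begin{prop}\label{kernel}
$N_n=0$ for all $n\geq1$.
\end{prop}
\begin{proof}
We use induction on $n$. For $n=1$ the ring is spanned by $1$, and $\epsilon(1)=1/24$. For $n=2$ it is spanned by $1$ and $D_{\{1,2\}}$, and $\epsilon(D_{\{1,2\}})=1/24$. So $N_1=N_2=0$.

Let $n\geq3$ and $\alpha\in N_n$. By (B) the class $\pi_{i*}\alpha$ is tautological. For every $\xi\in R^*(M_{1,n-1}^{ct})$, (B) and \eqref{eps} give
$$\epsilon(\pi_{i*}\alpha\cdot\xi)=\epsilon(\alpha\cdot\pi_i^*\xi)=0.$$
Thus $\pi_{i*}\alpha\in N_{n-1}=0$.

Next fix $I$, and put $m=n-|I|+1<n$. By (C) there are dual bases $(e_k)$ and $(e_k^\vee)$ of $A^*(\overline{M}_{0,|I|+1})$, and they consist of tautological classes. By (B) we can write $j_I^*\alpha=\sum_k\alpha_k\times e_k$ with $\alpha_k\in R^*(M_{1,m}^{ct})$. For every $\xi\in R^*(M_{1,m}^{ct})$, (B) and \eqref{eps} give
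$$\epsilon(\alpha_k\xi)=\epsilon\big(\alpha\cdot j_{I*}(\xi\times e_k^\vee)\big)=0.$$
Thus $\alpha_k\in N_m=0$ for all $k$, and $j_I^*\alpha=0$.

By Proposition \ref{alt} the class $\alpha$ is alternating, and by Lemma \ref{noalt} it is zero.
\end{proof}

\begin{thm}[Tavakol]\label{main}
For every $n\geq1$, the ring $R^*(M_{1,n}^{ct})$ is Gorenstein with socle in degree $n-1$. That is, it vanishes above this degree, and the pairing
$$R^d(M_{1,n}^{ct})\times R^{n-1-d}(M_{1,n}^{ct})\to R^{n-1}(M_{1,n}^{ct})\cong\Q$$
is perfect for $0\leq d\leq n-1$. Moreover, for every elliptic curve $(C;O)$, the map
$$F^*:R^*(M_{1,n}^{ct})\to R^*(\overline{U}_{n-1})$$
is an isomorphism of rings.
\end{thm}
\begin{proof}
The ring is finite-dimensional by (A), and the form $\epsilon(\alpha\xi)$ is nondegenerate by Proposition \ref{kernel}. Since $\epsilon$ vanishes outside degree $n-1$, the form identifies $R^d$ with the dual of $R^{n-1-d}$ for every integer $d$. This proves the first statement.

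The map $F^*$ is surjective by Lemma \ref{fiber}. If $F^*\alpha=0$, the same lemma gives $24\,\epsilon(\alpha\xi)=\int F^*\alpha\cdot F^*\xi=0$ for all $\xi$. Hence $\alpha\in N_n=0$.
\end{proof}

\section{\bf Appendix: The tautological ring $R^*(\overline{M}_{1,n})$}

This appendix is not used above. We show that the argument also proves that $R^*(\overline{M}_{1,n})$ is Gorenstein, a result of [P1]. Replace $\epsilon$ by integration over $\overline{M}_{1,n}$, and add to the maps $j_I$ the finite gluing map $j_{irr}:\overline{M}_{0,n+2}\to\overline{M}_{1,n}$. The strata still span the tautological ring, and (B) and \eqref{eps} still hold. There are three changes.

\begin{itemize}
\item In Proposition \ref{alt}, assume also that $j_{irr}^*\alpha=0$. Use the diagonal of the absolute product $\overline{M}_{1,n}\times\overline{M}_{1,n}$, and apply Lemma \ref{transposition} with $T=S\times\overline{M}_{1,n}$. Then \eqref{diagonal} acquires one more term $(j_{irr}\times1)_*z$, which kills $\alpha$ as the other boundary terms do.

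\item In Lemma \ref{noalt}, a stable graph may now have no two markings on a common vertex. Such a graph has no rational tail, so it is a cycle of $n$ trivalent vertices of genus zero. Its class is a multiple of $j_{irr*}[\mathrm{pt}]$. This class is fixed by $\Sigma_n$, since all points of $\overline{M}_{0,n+2}$ are rationally equivalent.

\item In Proposition \ref{kernel}, the class $j_{irr}^*\alpha$ pairs to zero with all of $A^*(\overline{M}_{0,n+2})$, so it vanishes by (C). For the initial cases $n\leq2$, the top degree is spanned by $j_{irr*}[\mathrm{pt}]$, whose integral is nonzero. The group $R^1(\overline{M}_{1,2})$ is spanned by a fiber and a section of $\overline{M}_{1,2}\to\overline{M}_{1,1}$. Their intersection matrix is invertible, because the fiber has square zero and meets the section.
\end{itemize}

\end{document}
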